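# Combined local search up to the regular capacity in networks of binary synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zhou trained a binary perceptron with two random walkers coupled through their Hamming distance. In their simulations the constraint density reached fell from $0.72$ to $0.475$ as the number $N$ of synapses grew from $201$ to $1001$. We prove that, as $N\to\infty$, a bounded number of coupled walkers succeeds at every density below the regular capacity $\alpha_{\rm reg}\simeq0.7624$. This is the highest threshold known for polynomial-time algorithms of any kind. The walkers attract one another through Hamming distances, and each has its own smooth energy cost. From any initial state they find an exact solution with $O(N)$ single-weight updates, in time proportional to the size of the data. We also reach the same density when the patterns arrive one at a time and no learned pattern may ever be misclassified. This takes $O(N^{3/2})$ updates, which is optimal.

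---

Two-state synapses are cheap to store and tolerate noise, but they are hard to train because they cannot be adjusted gradually. The basic test case is the binary perceptron, in which $N$ weights $\pm1$ must classify $P=\alpha N$ random patterns. Its storage capacity is $\alpha\simeq0.833$ [1,2]. Huang and Zhou trained it with a random walker that receives the patterns one by one and never forgets, and reached $\alpha=0.57$ for $N=201$ and $0.41$ for $N=1001$ [3]. Two coupled walkers raised these values to $0.72$ and $0.475$ [4]. Coupled replicas later became the basis of replicated simulated annealing [5], whose convergence was studied in [6]. To our knowledge, no search of this kind has been proved to run in polynomial time at any positive density.

The known guarantees concern other algorithms. Multiscale majority votes reach $\alpha=0.005$ [7], discrepancy methods reach $0.1$ [8], and signing the weights online reaches $0.327$ [9]. Building on Huang, Sellke and Sun [10], Zhang and Sun recently determined the threshold $\alpha_{\rm reg}$ of Lipschitz algorithms. They reached it by message passing, linear programming and spectral rounding, and conjectured that for Gaussian patterns no polynomial-time algorithm goes further [11]. They also showed that a solver which sees Gaussian patterns only through matrix–vector products needs $2\log^*N-O(1)$ such products, and that this is attainable [12].

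In this work we show that the strategy of [4], with more walkers and smooth costs, reaches $\alpha_{\rm reg}$. We do not raise that threshold. We attain it by single-weight flips, with $O(N^2)$ arithmetic operations in total, and also under the stricter sequential protocol of [3]. The main step is to show that walkers with attractive couplings, relaxing in one fixed Hamiltonian, can carry out a message-passing recursion. A greedy descent then removes the remaining errors, and a barrier prevents forgetting.

Let the $\xi_i^\mu$ be independent uniform signs, with $1\le\mu\le P=\lfloor\alpha N\rfloor$. By a gauge transformation all desired outputs may be taken to be $+1$. Put $G_{\mu i}=\xi_i^\mu/\sqrt N$. A configuration $J\in\{\pm1\}^N$ has stabilities $h=GJ$, and it is a solution if every $h_\mu>0$. We write $d(J,J')$ for the number of differing weights. For vectors of length $N$ or $P$ we use
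$$
|v|_1=\frac1N\sum_i|v_i|,\qquad \langle v,v'\rangle=\frac1N\sum_iv_iv_i',\qquad |v|_2=\langle v,v\rangle^{1/2}.
$$
Thus $|v|_1\le|v|_2$ when $\alpha<1$, and $|J-J'|_2^2=2|J-J'|_1=4d(J,J')/N$. Functions act on vectors entry by entry. Constants never depend on $N$, and "whp" means with probability tending to one as $N\to\infty$.

We first recall the *sequential protocol* of [3]. The learner holds one configuration and changes it by single flips. It may request pattern $m+1$ only when it classifies the first $m$ patterns correctly. From then on, every configuration it visits must classify those $m$ patterns correctly. It has no information about future patterns.

The combined strategy uses a *network* of finitely many walkers $J^a$ with Hamiltonian
$$
\mathcal H=\sum_{a<a'}\beta_{aa'}\,d(J^a,J^{a'})+\sum_a\sum_\mu V_a(h^a_\mu),\qquad \beta_{aa'}\ge0,\quad V_a(h)=\gamma_a\sin(\omega_ah+\theta_a). \tag{1}
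$$
As in [4], the walkers communicate only through Hamming distances, and each cost involves the stabilities of a single walker. Some walkers are *anchors* and never move. They are taken from a list consisting of the all-ones vector, a sequence of independent uniform configurations, and the negatives of these. Every weight of every other walker is resampled at rate one by the heat-bath rule for $e^{-\mathcal H}$.

The search has two stages, with constants $T,\kappa,\delta_0,\eta_0>0$. The network runs until, at some multiple of the time $T$, a distinguished walker $J^1$ satisfies
$$
|(2\kappa-GJ^1)_+|_2\le\delta_0. \tag{2}
$$
This walker then continues alone with the cost
$$
F_\eta(J)=\sum_\mu U\Big(\frac{h_\mu-\kappa}{\eta}\Big),\qquad 
U(x)=\begin{cases}e^{-x},&x\ge0,\\ 1-x+x^2/2,&x<0.\end{cases} \tag{3}
$$
It starts from $\eta=\eta_0$ and repeats the following step as long as $N\eta^4>1$. If $F_{\eta/2}\le N(\eta/2)^4$, it halves $\eta$. Otherwise it picks a uniformly random weight and flips it if this lowers $F_\eta$. We count every attempted flip as an *update*.

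**Theorem 1.** *For every $\alpha<\alpha_{\rm reg}$ there are a network and constants $T,\kappa,\delta_0,\eta_0,C$ with the following property, whp over the patterns and anchors. From every initial state of the moving walkers, the search ends in a configuration with $\min_\mu h_\mu\ge\kappa$. The expected number of updates is at most $CN$.*

If the stabilities are stored, an update costs $O(N)$ arithmetic operations and function evaluations. The expected total is therefore $O(N^2)$.

**Theorem 2.** *For every $\alpha<\alpha_{\rm reg}$ there is a learner obeying the sequential protocol that whp learns all $P$ patterns with $O(N^{3/2})$ updates, including those of its auxiliary walkers. Conversely, any learner obeying the protocol has probability $o(1)$ of finishing with fewer than $0.07\,\alpha N^{3/2}$ flips.*

The proofs rest on three known results.

(i) *Norm bounds* [13,14]. For fixed $\alpha<1$ there is $c_0\in(0,1]$ such that whp
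$$
\|G\|_{\rm op}\le2,\qquad |G^{\mathsf T}w|_1\ge c_0|w|_2\quad\text{for all }w\in\mathbb R^P. \tag{4}
$$
We assume (4) throughout.

(ii) *State evolution* [15]. Let $s$ be an array of seeds whose $N$ rows are i.i.d. Gaussian vectors independent of $G$. Let $R_j$ and $\Phi_j$ be Lipschitz functions, and for $j=1,\dots,k$ define
$$
\begin{aligned}
r^j&=R_j(z^1,\dots,z^{j-1}),& y^j&=G^{\mathsf T}r^j-\alpha\sum_{l<j}\mathbb E[\partial_lR_j]\,v^l,\\
v^j&=\Phi_j(s,y^1,\dots,y^j),& z^j&=Gv^j-\sum_{l\le j}\mathbb E[\partial_l\Phi_j]\,r^l .
\end{aligned} \tag{5}
$$
The expectations refer to centered Gaussian vectors $Y$ and $Z$, with $Y$ independent of the seed. Their covariances are defined recursively by $\mathbb EY_jY_l=\alpha\mathbb ER_jR_l$ and $\mathbb EZ_jZ_l=\mathbb E\Phi_j\Phi_l$. Then the empirical laws of the rows of $(s,y^1,\dots,y^k)$ and of $(z^1,\dots,z^k)$ converge in probability, in the Wasserstein distance $W_2$, to the laws of $(\text{seed},Y)$ and of $Z$. Smoothness and nondegeneracy assumptions made in some versions of this result are removed by a small perturbation, using (4).

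(iii) *The regular capacity* [11, Theorems 1 and 3]. The number $\alpha_{\rm reg}$ lies in $[0.7624006,\,0.7624263]$, and it is the largest $a$ for which the following objects exist. First, there are probability measures $\mu_t$ (weakly continuous in $t$) and $K_t$ (measurable in $t$) on $[-1,1]$ such that
$$
\int f\,d\mu_t=f(0)+\frac12\int_0^t\!\!\int f''\,dK_s\,ds\qquad(f\in C^2,\ 0\le t\le1).
$$
Taking $f=x^2$ shows that $\mu_1$ is supported on $\{\pm1\}$. Put $A(t)=\int\sqrt{d\mu_t\,dK_t}\le1$. Second, there is a square-integrable functional $D$ of a Brownian motion $B$ on $[0,1]$ such that $B_1+D\ge0$ and
$$
a\,\mathbb ED^2\le\int_0^1A^2,\qquad a\,\mathbb E\big(D-\mathbb E[D\mid B_{\le t}]\big)^2\le\int_t^1A^2\quad(0\le t\le1). \tag{6}
$$

We begin by turning (iii) into a recursion for the walkers to follow. The construction is a version of the alternating products of [11]. We include it because we need the particular form (5) and a positive margin.

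**Lemma 1.** *Let $\alpha<\alpha_{\rm reg}$. For all sufficiently small $\kappa>0$ and every $\delta>0$ there is a recursion (5) such that $x=k^{-1/2}\sum_jv^j$ and $S={\rm sgn}\,x$ satisfy, whp,*
$$
|x-S|_2\le\delta,\qquad |(2\kappa-GS)_+|_2\le\delta .
$$

*Proof.* Take the objects in (iii) for $a=\alpha_{\rm reg}$, and replace $D$ by $D+2\kappa$. For small $\kappa$, (6) holds with $a=\alpha$, and now $B_1+D\ge2\kappa$.

Let $\chi(x)=1/(\pi\epsilon\cosh(x/\epsilon))$, and put $p_t=\mu_t*\chi$ and $\sigma_t^2=(K_t*\chi)/p_t$. Since $|(\log\chi)'|\le1/\epsilon$, the function $\sigma_t(x)$ is bounded above and below and is Lipschitz in $x$, uniformly in $t$. Moreover $\partial_tp=\frac12\partial_x^2(\sigma^2p)$. By the superposition principle [16] and pathwise uniqueness, the solution of $dX_t=\sigma_t(X_t)\,dW_t$ with $X_0\sim\chi$ has marginals $p_t$. Hence
$$
\mathbb E\sigma_t(X_t)^2=1,\qquad \mathbb E\sigma_t(X_t)=\int\sqrt{p_t\,(K_t*\chi)}\ge A(t),
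$$
where the inequality is Cauchy–Schwarz. The distance from $X_1-X_0$ to $\{\pm1\}$ is $O(\epsilon)$ in $L^2$.

Fix $\epsilon$. In the rest of this proof, $o(1)$ denotes errors that can be made arbitrarily small by taking $k=2^n$ large and refining the following approximations. Write $X_0$ as a function of a standard Gaussian $s_0$. Let $W_j$ and $Z_j$ be the increments of $W$ and $B$ on the $j$th interval of length $1/k$, normalized to variance one.

Approximate $\sigma_t(X_t)$ in $L^2(dt\,d\mathbb P)$ by a step process whose $j$th value is $f_j(s_0,W_1,\dots,W_{j-1})$. We can take $f_j$ positive, bounded and Lipschitz, with $\mathbb Ef_j^2=1$. Approximate $D$ in $L^2$ by a Lipschitz function of $Z_1,\dots,Z_k$, still called $D$. Approximate the identity in Gaussian $L^2$ by an odd bounded Lipschitz function $g$ with $\mathbb Eg^2=1$. The variables $\Phi_j=f_j\,g(W_j)$ are then orthonormal, and $k^{-1/2}\sum_j\Phi_j=X_1-X_0+o(1)$ in $L^2$.

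Put $\tau_j=k^{-1/2}\,\mathbb Ef_j\,\mathbb Eg'>0$. Decompose $D=\sum_{l=0}^kD_l$ into its mean $D_0$ and its martingale increments. Each $D_l$ is a Lipschitz function of $Z_1,\dots,Z_l$. With $b_l=\alpha\mathbb ED_l^2$, the inequalities (6) give, uniformly in $0\le j\le k$,
$$
\sum_{l\ge j}b_l\le\sum_{i>j}\tau_i^2+o(1).
$$
Apply the max-flow min-cut theorem to supplies $b_l$, capacities $\tau_j^2$ and edges $l\to j$ for $j>l$. It yields fractions $\theta_{jl}\ge0$, vanishing unless $j>l$, such that
$$
\sum_j\theta_{jl}\le1,\qquad \sum_l\theta_{jl}b_l\le\tau_j^2,\qquad \sum_lb_l\Big(1-\sum_j\theta_{jl}\Big)=o(1).
$$
Set $R_j=\sum_l\theta_{jl}D_l/\tau_j$. Then $\sum_j\tau_jR_j=D+o(1)$ in $L^2$. For any real numbers $t_j$,
$$
\alpha\mathbb E\Big(\sum_jt_jR_j\Big)^2=\sum_lb_l\Big(\sum_j\frac{\theta_{jl}t_j}{\tau_j}\Big)^2\le\sum_{j,l}\frac{b_l\theta_{jl}t_j^2}{\tau_j^2}\le\sum_jt_j^2 .
$$
So the matrix $\Gamma=(\alpha\mathbb ER_jR_l)$ satisfies $\Gamma\preceq I$.

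Take further seeds $(s_1,\dots,s_k)\sim\mathcal N(0,I-\Gamma)$, independent of $s_0$, and run (5) with $y^j+s_j$ in place of $W_j$. By induction on $j$, both $(Y_j+s_j)_j$ and $(Z_j)_j$ are i.i.d. standard Gaussian sequences. Since $\mathbb Eg=0$, we have $\mathbb E[\partial_l\Phi_j]=\sqrt k\,\tau_j\delta_{jl}$. Therefore
$$
Gx=k^{-1/2}\sum_jz^j+\sum_j\tau_jr^j .
$$
By (ii), the limiting law of $Gx$ is $o(1)$-close to that of $B_1+D\ge2\kappa$, and the limiting law of $x$ is $o(1)$-close to that of $X_1-X_0$. Finally, $|GS-Gx|_2\le2|S-x|_2$. Choosing first $\epsilon$ and then the other errors small proves the lemma. ∎

From now on $\kappa\le c_0/4$ is fixed as in Lemma 1.

We next study what a network can compute. A heat-bath update gives $J_i^a$ the mean $\tanh\phi^a_i$, where $\phi_i^a$ is half the decrease of $\mathcal H$ when this weight goes from $-1$ to $+1$. Taylor expansion gives, uniformly in the state,
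$$
\phi^a=\frac12\sum_{a'}\beta_{aa'}J^{a'}-\Psi_{V_a}(J^a)+O(N^{-1/2}),\qquad
\Psi_V(J)=G^{\mathsf T}V'(GJ)-\frac JN\sum_\mu V''(h_\mu). \tag{7}
$$
By (4), $|\Psi_V(J)|_2\le C$ and $|\Psi_V(J)-\Psi_V(J')|_2\le C|J-J'|_2$, where $C$ depends only on $V$.

We call the patterns and the list of anchors the *disorder*. A vector $u\in\mathbb R^N$ determined by the disorder is *realizable* if, for every $\delta>0$, there are a network, weights $\lambda_a\ge0$ and constants $T,\zeta>0$ such that whp over the disorder
$$
\mathbb E\Big|\sum_a\lambda_aJ^a(t)-u\Big|_1\le\delta\qquad\text{for all }t\ge T. \tag{8}
$$
The expectation is over the dynamics. We require (8) for every initial state. We also require it to persist when arbitrary non-anticipating perturbations, bounded by $\zeta$, are added to all the fields $\phi_i^a$. This tolerance lets us attach new walkers without disturbing the old ones.

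Anchors are realizable. Negating the anchors and replacing each $V_a(h)$ by $V_a(-h)$ negates the whole dynamics, and networks can be run side by side. Hence real linear combinations of realizable vectors are realizable. So is any vector that whp can be approximated arbitrarily well in $|\cdot|_1$ by realizable vectors.

**Lemma 2.** *Let $u$ be realizable, $m=\tanh u$ and $V(h)=\sin(\omega h+\theta)$. Let $\bar\Psi$ be the average of $\Psi_V(\tilde J)$ over configurations $\tilde J$ with independent entries of means $m_i$. Then $m$ and $(1-m^2)\bar\Psi$ are realizable.*

*Proof.* Fix a small $\gamma>0$. The constants $C$ below depend only on $V$. Take a network realizing $u$ with accuracy $\gamma^2$, weights $\lambda_a$, time $T_0$ and tolerance $\zeta_0$. Add a team of $n=\lceil\gamma^{-4}\rceil$ new walkers, each with cost $\gamma'V$, where $\gamma'\in\{0,\gamma\}$.

To suppress feedback, use $n'$ copies of the old network. Couple each new walker to walker $a$ of each copy with strength $2\lambda_a/n'$. The team changes the field of that old walker by at most $n\lambda_a/n'$, which is below $\zeta_0/2$ for large $n'$. Take the new tolerance to be $\min(\zeta_0/2,\gamma^2)$. Then every copy satisfies (8). For $t\ge T_0$, the field on a member $a$ of the team is
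$$
\phi^a=u-\gamma'\Psi_V(J^a)+e^a,\qquad \mathbb E|e^a|_1\le3\gamma^2 .
$$

At time $T_0$, give each member a companion $\tilde J^a$ drawn from the product law with means $m_i$. Update the companion with the same clocks and uniform random numbers, but with the fixed field $u$. Given the disorder, the companions are independent and keep this product law at all times. An update creates a disagreement with probability $|\tanh\phi_i^a-m_i|/2$, so
$$
\frac d{dt}\mathbb E|J^a-\tilde J^a|_1\le-\mathbb E|J^a-\tilde J^a|_1+C\gamma .
$$
Thus, for $t\ge T_1=T_0+\log(1/\gamma)$,
$$
\mathbb E|J^a-\tilde J^a|_1\le C\gamma,\qquad \mathbb E|\Psi_V(J^a)-\Psi_V(\tilde J^a)|_1\le C\sqrt\gamma . \tag{9}
$$

Expanding $\tanh$ around $u$ now gives
$$
\mathbb E\big|\tanh\phi^a-m+\gamma'(1-m^2)\Psi_V(\tilde J^a)\big|_1\le C\gamma^{3/2}.
$$
Here the quadratic remainder is at most $\gamma^2|\Psi_V|_2^2$ in $|\cdot|_1$. By independence, the team average of $\Psi_V(\tilde J^a)$ is within $C/\sqrt n$ of $\bar\Psi$ in expected norm. Consequently $\bar m=n^{-1}\sum_a\tanh\phi^a$ is within $C\gamma^{3/2}$ of
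$$
m_{\gamma'}=m-\gamma'(1-m^2)\bar\Psi .
$$

The team mean $\bar J=n^{-1}\sum_aJ^a$ obeys $d\bar J=(\bar m-\bar J)\,dt+d\mathcal M$. Each $\mathcal M_i$ is a martingale whose predictable quadratic variation grows at rate at most $4/n$. Solving this linear equation gives
$$
\mathbb E|\bar J(t)-m_{\gamma'}|_1\le Ce^{-(t-T_1)}+C\gamma^{3/2}+\sqrt{2/n},
$$
which is $O(\gamma^{3/2})$ after a further constant time. The team with $\gamma'=0$ therefore approximates $m$. The difference of the two teams, divided by $\gamma$, approximates $(1-m^2)\bar\Psi$ within $C\sqrt\gamma$. Let $\gamma\to0$. ∎

Simulating directed circuits by symmetric networks is an old theme [17]. The point of Lemma 2 is that the walkers' costs also supply the multiplications by $G$ and $G^{\mathsf T}$, as we now show.

**Lemma 3.** *The vectors $v^j$ of any recursion (5) are realizable.*

*Proof.* Suppose that $u^1,\dots,u^n$ are realizable and that their joint empirical law converges in $W_2$ to a law $\nu$. Linear combinations of the functions $\tanh(\omega\cdot u+\theta)$ are dense in $L^1(\nu)$ [18]. By Lemma 2, $f(u^1,\dots,u^n)$ is then realizable for every Lipschitz $f$. We generate the seeds at site $i$ from the $i$th entries of the random anchors. They are $L^1$ limits of functions of finitely many anchors, so they too are realizable.

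Next suppose that $u$ is realizable and that the empirical laws of $u$ and $Gu$ converge in $W_2$. We claim that $G^{\mathsf T}\cos(Gu+\theta)$ is realizable. Apply Lemma 2 to $u/\omega$, so that $m=\tanh(u/\omega)$, and put $\hat u=\omega m$. Under the product law,
$$
\mathbb Ee^{\mathrm i\omega h_\mu}=\prod_j\Big(\cos\frac\omega{\sqrt N}+\mathrm i\,m_j\xi_j^\mu\sin\frac{\omega}{\sqrt N}\Big)=\rho_N\,e^{\mathrm i(G\hat u)_\mu}+O(N^{-1/2}),
$$
where $\rho_N=\exp[-\omega^2(1-|m|_2^2)/2]$ converges in probability to a constant $\rho>0$. A single weight changes $h_\mu$ by $2/\sqrt N$, so $\mathbb E[\tilde J_iV''(h_\mu)]=m_i\mathbb EV''(h_\mu)+O(N^{-1/2})$. Substitution in (7) gives
$$
\frac{\bar\Psi}{\omega\rho}=G^{\mathsf T}\cos(G\hat u+\theta)+\frac{\hat u}N\sum_\mu\sin\big((G\hat u)_\mu+\theta\big)+o(1) \tag{10}
$$
in $|\cdot|_2$, as $N\to\infty$ with $\omega$ fixed.

Now let $\omega\to\infty$ after $N\to\infty$. Convergence in $W_2$ implies $|\hat u-u|_2\to0$. The right side of (10) stays bounded in $|\cdot|_2$ and tends to $G^{\mathsf T}\cos(Gu+\theta)+c_*u$, where $c_*=\lim N^{-1}\sum_\mu\sin((Gu)_\mu+\theta)$. Multiplying it by $1-m^2$ changes it in $|\cdot|_1$ by at most $C|m|_2\le C|u|_2/\omega$. So the limit is realizable, and subtracting $c_*u$ proves the claim.

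We conclude by induction on $j$. The vector $r^j$ is a Lipschitz function of $Gv^1,\dots,Gv^{j-1}$, whose joint empirical law converges by (ii). Trigonometric polynomials are dense in $L^2$ of any probability measure, by uniqueness of the Fourier transform. Hence $r^j$ is approximated in $|\cdot|_2$ by linear combinations of vectors $\cos(Gu+\theta)$, with $u$ a linear combination of $v^1,\dots,v^{j-1}$. By the claim and (4), $G^{\mathsf T}r^j$ is realizable. Then so is $y^j$, and the first paragraph of the proof applies to $v^j$. ∎

We can now produce a single walker close to $S$. Attach a team with no cost to a network realizing $Lx$, where $L$ is a large constant, and let $J^1$ be any member of this team. Its companion satisfies
$$
\mathbb E|\tilde J^1-S|_1=\frac1N\sum_i\big(1-\tanh L|x_i|\big)\le4|x-S|_2^2+2e^{-L}.
$$
Combining this with (9) and Lemma 1 gives the following. For every $\delta>0$ there are a recursion, a network and a time $T$ such that whp, from every initial state,
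$$
|x-S|_2\le\delta,\qquad |(2\kappa-GS)_+|_2\le\delta,\qquad \mathbb E|J^1(T)-S|_2^2\le\delta^2 . \tag{11}
$$

A small fraction of the patterns may still be unlearned at this point. To remove them we show that useful flips are plentiful. The decreasing scales below follow the idea of Kim and Roche [7], and a bound of the type (4) is also used in the linear-programming repair of [11].

We use an elementary consequence of Cauchy–Schwarz:
$$
|g_+|_1\ge a,\quad |g|_2\le b\quad\Longrightarrow\quad \#\{i:g_i\ge a/2\}\ge(a/2b)^2N. \tag{12}
$$
For $w\in\mathbb R^P$, flipping $J_i$ increases $\sum_\mu w_\mu h_\mu$ by $g_i=-2J_i(G^{\mathsf T}w)_i$. We have $|g_+|_1=|G^{\mathsf T}w|_1-\langle w,h\rangle$ and $|g|_2\le4|w|_2$. With $c_1=(c_0/16)^2$, (4) and (12) give, for all $J$ and $w$,
$$
\langle w,h\rangle\le\tfrac12c_0|w|_2\quad\Longrightarrow\quad \#\{i:g_i\ge c_1|w|_2\}\ge c_1N. \tag{13}
$$

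**Lemma 4.** *Let $\eta_0$ be a sufficiently small constant and $\delta_0=\eta_0^3/4$. From any configuration satisfying (2), the descent (3) reaches $\min_\mu h_\mu\ge\kappa$ after $O(N)$ expected updates.*

*Proof.* Initially, a pattern with $h_\mu\ge3\kappa/2$ costs at most $e^{-\kappa/2\eta_0}$. Any other pattern costs at most $4(2\kappa-h_\mu)^2/\eta_0^2$, provided $\eta_0\le\kappa/2$. So $F_{\eta_0}\le N\eta_0^4$ for small $\eta_0$. The procedure preserves the inequality $F_\eta\le N\eta^4$. When it stops we have $F_\eta\le1$, which forces every $h_\mu\ge\kappa$.

Consider an update, so that $F_{\eta/2}>N\eta^4/16$. Put $x_\mu=(h_\mu-\kappa)/\eta$ and $w_\mu=-U'(x_\mu)$. Since $U(2x)\le2U'(x)^2$, we have $|w|_2\ge\eta^2/6$. With $\ell=4\log(1/\eta)$, the inequality $w_\mu x_\mu\le\ell(w_\mu+\eta^4)$ holds for every $\mu$. Hence
$$
\langle w,h\rangle\le(\kappa+2\eta\ell)|w|_2\le\tfrac12c_0|w|_2 ,
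$$
and (13) applies.

A flip moves each $x_\mu$ by $2/(\eta\sqrt N)\le2N^{-1/4}$. Over that range $U''\le2U(x_\mu)$. By Taylor's theorem, at least $c_1N$ flips lower $F_\eta$ by at least
$$
\frac{c_1|w|_2}{\eta}-\frac{4F_\eta}{\eta^2N}\ge\frac{c_1\eta}6-4\eta^2\ge\frac{c_1\eta}{12}.
$$
The expected number of updates at scale $\eta$ is therefore at most $12N\eta^3/c_1^2$. The sum over $\eta=2^{-n}\eta_0$ is $O(N)$. ∎

*Proof of Theorem 1.* Use (11) with $\delta=\delta_0/5$. By Markov's inequality, $|J^1(T)-S|_2\le2\delta$ with probability at least $3/4$, and then (2) holds. This is true from every initial state, so the first stage lasts an expected time of at most $4T/3$. It thus uses $O(N)$ expected updates. Lemma 4 completes the proof. ∎

We turn to sequential learning. The learner $J$ is attracted to a guide $J^\circ$, and a barrier protects the patterns it has learned. Potentials with a pole were used for online discrepancy in [19]. Let
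$$
Q(h)=\begin{cases}\infty,&h\le0,\\(\kappa/h-1)^2,&0<h<\kappa,\\0,&h\ge\kappa.\end{cases}
$$
A newly received pattern $\nu$ is *pending* until $h_\nu\ge\kappa$ for the first time, and is *learned* from then on. With $\Lambda=4/c_1$, the learner's cost is
$$
\mathcal C(J)=d(J,J^\circ)+\sum_{\mu\text{ learned}}Q(h_\mu)+\Lambda\sqrt N\,(2\kappa-h_\nu), \tag{14}
$$
where the last term is present only while a pattern is pending. All terms are nonnegative. Declaring a pattern learned does not increase $\mathcal C$.

**Lemma 5.** *There are constants $\varepsilon,\delta_1,c_2>0$ with the following property. Suppose that $\mathcal C(J)\le\varepsilon N$, and that $(2\kappa-GJ^\circ)_+$, restricted to the learned patterns, has $|\cdot|_2$-norm at most $\delta_1$. If a pattern is pending or $\mathcal C(J)>\varepsilon N/2$, then at least $c_2N$ flips lower $\mathcal C$ by at least $c_2$.*

*Proof.* Put $w_\mu=-Q'(h_\mu)$ on learned patterns, $w_\nu=\Lambda\sqrt N$ on a pending pattern, and $w_\mu=0$ elsewhere. The vector $w$ is nonnegative and supported where $h_\mu<\kappa$. So $\langle w,h\rangle\le\kappa|w|_2$, and (13) applies.

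We first bound the second-order effect of a flip. Take $\varepsilon\le\kappa^2/64$ and $\delta_1\le\sqrt\varepsilon$. Since $Q(h_\mu)\le\varepsilon N$, every learned pattern has $h_\mu\ge4/\sqrt N$, so a flip at most halves $h_\mu$. Write $\varrho_\mu=\kappa/h_\mu$. Along the flip, $Q''\le96\varrho_\mu^4/\kappa^2$, and $Q''=0$ if $h_\mu\ge3\kappa/2$. Separating the cases $\varrho_\mu\le2$ and $\varrho_\mu>2$ gives
$$
\varrho_\mu^4\le16+2\kappa\,w_\mu\sqrt{Q(h_\mu)} .
$$
The number of learned patterns with $h_\mu<3\kappa/2$ is at most
$$
\frac{4N}{\kappa^2}\big(\delta_1+2|J-J^\circ|_2\big)^2\le\frac{100\,\varepsilon N}{\kappa^2}.
$$
By Cauchy–Schwarz, the total Taylor remainder $\frac2N\sum_\mu\sup Q''$ is at most $\vartheta(1+|w|_2)$, where $\vartheta=C_\kappa\sqrt\varepsilon$. Choose $\varepsilon$ so small that $\vartheta(1+\Lambda)\le1/2$.

Suppose first that $|w|_2\ge\Lambda$, which is the case whenever a pattern is pending. A flip raises the distance term by at most one. By (13), at least $c_1N$ flips lower $\mathcal C$ by at least
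$$
c_1|w|_2-1-\vartheta(1+|w|_2)\ge1 .
$$

Suppose next that $|w|_2<\Lambda$. Then no pattern is pending, so $\mathcal C>\varepsilon N/2$. Let $\Delta$ be the set of weights on which $J$ and $J^\circ$ differ. Flipping $i\in\Delta$ lowers $\mathcal C$ by at least $g_i+1/2$. Convexity gives $w_\mu(\kappa-h_\mu)\ge Q(h_\mu)$, and hence
$$
\sum_{i\in\Delta}g_i=\sum_\mu w_\mu\big((GJ^\circ)_\mu-h_\mu\big)\ge\sum_{\mu\text{ learned}}Q(h_\mu)-N\Lambda\delta_1 .
$$
If $\delta_1\le\varepsilon/(8\Lambda)$, it follows that
$$
\sum_{i\in\Delta}\Big(g_i+\frac12\Big)\ge\frac{\mathcal C}2-N\Lambda\delta_1\ge\frac{\varepsilon N}8 .
$$
Also $|g+1/2|_2\le4\Lambda+1$. Now apply (12) to the vector $g+1/2$ restricted to $\Delta$. ∎

*Proof of Theorem 2.* Choose $\delta$ with $11\delta\le\delta_1$ and $49\delta^2\le\varepsilon$, and fix the recursion and network of (11). Divide the patterns into $M$ consecutive blocks whose sizes differ by at most one. The learner draws $P$ independent decoy patterns in advance. For $0\le n\le M$, let $G_n$ consist of the first $n$ blocks of true patterns, with decoys in the remaining rows. Each $G_n$ has the law of $G$. Let $x_n$ and $S_n$ be the outputs of the recursion on $G_n$, with the same seeds for all $n$.

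For a sufficiently large constant $M$ we have $|x_n-x_{n+1}|_2\le\delta$ whp. To see this, note that $G_n$ and $G_{n+1}$ differ in at most $N/M+1$ rows. By convergence in $W_2$, the restrictions of $r^j$ and $Gv^j$ to these rows whp have norms at most some $\epsilon_M$, in both runs, where $\epsilon_M\to0$ as $M\to\infty$. Splitting off these rows and using (4) gives
$$
|G_nv-G_{n+1}v'|_2\le2|v-v'|_2+2\epsilon_M,\qquad |G_n^{\mathsf T}r-G_{n+1}^{\mathsf T}r'|_2\le2|r-r'|_2+4\epsilon_M
$$
for corresponding iterates of the two runs. Induction over the $k$ steps proves the assertion.

After block $n$ has been learned, run the network on $G_n$ independently $2\lceil\log N\rceil+1$ times, always with the same anchors. Let the guide $J_n^\circ$ be the entrywise majority of the outputs. Its squared distance from $S_n$ is at most twice the average squared distance of the outputs from $S_n$. By (11) and the law of large numbers, $|J^\circ_n-S_n|_2\le2\delta$ whp. Therefore
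$$
|J_n^\circ-S_{n+1}|_2\le5\delta,\qquad |J_n^\circ-J_{n+1}^\circ|_2\le7\delta .
$$
The first bound shows that $J_n^\circ$ has deficit at most $11\delta\le\delta_1$ on all true patterns up to the end of block $n+1$, although it has not seen that block. The second shows that changing the guide raises $\mathcal C$ by at most $\varepsilon N/4$. Computing all the guides takes $O(N\log N)$ updates whp.

The learner starts at $J_0^\circ$. While a pattern is pending or $\mathcal C>\varepsilon N/2$, it picks a uniformly random weight and flips it if this lowers $\mathcal C$. Otherwise it changes the guide, if a change is due, or requests the next pattern. Accepted flips keep $\mathcal C$ finite, so no learned pattern is ever misclassified.

An arriving pattern is independent of the current $J$. By Hoeffding's and Chebyshev's inequalities, the stabilities at arrival whp satisfy $\max_\nu|h_\nu|\le\log N$ and $\sum_\nu|h_\nu|\le2N$. Each arrival then raises $\mathcal C$ by $o(N)$, so $\mathcal C\le\varepsilon N$ at all times and Lemma 5 always applies. The increases of $\mathcal C$ over the whole run add up to $O(N^{3/2})$. Given the patterns and guides, each update lowers $\mathcal C$ by at least $c_2$ with conditional probability at least $c_2$. Since $\mathcal C\ge0$, the learner finishes within $O(N^{3/2})$ updates whp.

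For the converse, the central limit theorem shows that for large $N$ each new pattern has $h_\nu\le-1$ with conditional probability greater than $0.15$. A flip changes $h_\nu$ by $2/\sqrt N$, so learning such a pattern takes more than $\sqrt N/2$ flips. By the law of large numbers, a learner that finishes meets at least $0.14\,\alpha N$ such patterns, except on an event of probability $o(1)$. ∎

In conclusion, the loss of performance with system size seen in [3,4] is not a limitation of single-weight flips, of communication through Hamming distances, or of the ban on forgetting. Coupled walkers reach every density below $\alpha_{\rm reg}\simeq0.7624$, in linear time when all patterns are available and with the optimal order of flips when they arrive one by one. Our networks are designed to follow message passing. Their couplings are unequal, their costs are smooth, and their size, although independent of $N$, is very large. The theorems therefore make no claim about the two-walker dynamics of [4] itself or about small $N$. It remains open how few walkers suffice, and whether identical walkers with a single coupling constant can do as well.

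---

[1] W. Krauth and M. Mézard, J. Phys. France **50**, 3057 (1989).

[2] J. Ding and N. Sun, Proc. STOC (2019); B. Huang, Proc. FOCS (2024); Y. Shmalo, arXiv:2607.11010.

[3] H. Huang and H. Zhou, J. Stat. Mech. (2010) P08014.

[4] H. Huang and H. Zhou, arXiv:1105.1651.

[5] C. Baldassi, C. Borgs, J. Chayes, A. Ingrosso, C. Lucibello, L. Saglietti and R. Zecchina, Proc. Natl. Acad. Sci. USA **113**, E7655 (2016).

[6] V. Gripon, M. Löwe and F. Vermet, arXiv:2009.14702.

[7] J. H. Kim and J. R. Roche, J. Comput. Syst. Sci. **56**, 223 (1998).

[8] S. Li, T. Schramm and K. Zhou, arXiv:2408.00796.

[9] S. Jo and T. Lee, arXiv:2609.02124.

[10] B. Huang, M. Sellke and N. Sun, arXiv:2608.29416.

[11] D. Zhang and H. Sun, *The regular algorithmic capacity of the binary perceptron*, arXiv:2612.20896.

[12] D. Zhang and H. Sun, *Query complexity and noise sensitivity share a threshold in the binary perceptron*, arXiv:2612.24697.

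[13] Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah, Probab. Theory Relat. Fields **78**, 509 (1988).

[14] A. E. Litvak, A. Pajor, M. Rudelson, N. Tomczak-Jaegermann and R. Vershynin, J. Reine Angew. Math. **589**, 1 (2005).

[15] For Gaussian entries, R. Berthier, A. Montanari and P.-M. Nguyen, Inf. Inference **9**, 33 (2020). For universality, including $\pm1$ entries, T. Wang, X. Zhong and Z. Fan, Ann. Appl. Probab. **34**, 3943 (2024), and Q. Han, arXiv:2406.19061.

[16] A. Figalli, J. Funct. Anal. **254**, 109 (2008).

[17] P. Orponen, Neural Comput. **8**, 403 (1996).

[18] K. Hornik, Neural Networks **4**, 251 (1991).

[19] N. Bansal and J. Spencer, Random Struct. Algorithms **57**, 879 (2020).
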